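# On the generation of geostrophic flow by inertial waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenspan (1969) showed that resonant triads do not transfer energy from inertial waves to the geostrophic flow of a rotating ideal fluid. Whether higher-order interactions do so on longer time scales has remained open, and resonant quartets have been proposed as a mechanism. We prove that Greenspan's theorem extends to all orders and, in rigid containers, to all times. For every classical solution of the rotating Euler equations in a smooth, uniformly convex container, each smooth geostrophic component changes by at most a constant times the product of the Rossby number and the enstrophy. The constant does not depend on time. We prove corresponding results for general containers, cylinders, and periodic boxes. We also show that the coefficient of every irreducible resonance between inertial waves and a geostrophic mode vanishes, including that of the quartets. The time-uniform estimates come from exactly conserved functionals built from the transit times of vortex lines.

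## 1. Introduction

An ideal fluid in a container $\mathcal D$ that rotates about the vertical unit vector $e$ satisfies

$$
u_t+u\cdot\nabla u+\frac1\varepsilon\, e\times u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u\cdot n|_{\partial\mathcal D}=0, \tag{1.1}
$$

where $\varepsilon>0$ is the Rossby number. We write $x=(y,z)$ with $y\in\mathbb R^2$, $u=(u_h,w)$, and $\zeta=\nabla\times u$.

Solutions of the linearized equations split into inertial waves, which oscillate on the time scale $\varepsilon$, and steady *geostrophic flows*. A geostrophic flow is a divergence-free field $g$, tangent to $\partial\mathcal D$, for which $e\times g$ is a gradient. We denote the $L^2$-orthogonal projection onto these flows by $\Pi$. If $g$ is geostrophic, then

$$
\frac{d}{dt}\int_{\mathcal D}u\cdot g\,dx=\int_{\mathcal D}u\cdot(u\cdot\nabla g)\,dx. \tag{1.2}
$$

The right-hand side is of order one, but Greenspan [12] showed that the contribution of any pair of inertial modes has zero time average. Thus waves do not force the geostrophic flow for $t=O(1)$. This decoupling underlies the rigorous theory of the limit $\varepsilon\to0$ developed by Babin, Mahalov and Nicolaenko [3]; see also [4, 7].

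Greenspan's argument gives no information for $t\gtrsim\varepsilon^{-1}$. This is the time scale of weak inertial-wave turbulence [10], a theory that assumes geostrophic flow is absent. Yet strong geostrophic flows do emerge in experiments and simulations. Following Newell's work on Rossby waves [18], Smith and Waleffe [19] proposed that resonant quartets transfer energy to geostrophic modes on this time scale. Brunet, Gallet and Cortet [5] proposed a quartetic instability in which the waves and the geostrophic flow grow with comparable amplitudes. Quartets and near-resonant triads remain the two standard candidates for an inviscid transfer mechanism [15, 20].

We prove that, in any smooth container with positive Gauss curvature and for a dense set of geostrophic flows $g$,

$$
\left|\int_{\mathcal D}\big(u(t)-u_0\big)\cdot g\,dx\right|\le C_g\,\varepsilon\left(\|\zeta(t)\|_{L^2}^2+\|\zeta_0\|_{L^2}^2\right) \tag{1.3}
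$$

for as long as the solution is classical (see Theorem 2.1). There is no secular term and no smallness or nonresonance assumption. Consequently, these geostrophic components can change by an amount of order one only if the enstrophy grows to order $\varepsilon^{-1}$, however long one waits. To our knowledge, no estimate of this kind that is uniform in time was known.

We also prove that the resonant quartet coefficient that would drive a geostrophic mode is zero, as are its analogues of all higher orders (see Theorem 2.6). The cancellation involves all the intermediate modes, so it need not occur in a truncated model. Our results are consistent with the near-resonant instability of Le Reun, Gallet, Favier and Le Bars [15], in which the geostrophic flow is smaller than the waves by a factor of the Rossby number. They do not apply to viscous flows.

A normal form transformation of (1.2) leaves a remainder that accumulates in time. We instead construct a functional that is exactly conserved and differs from $\int u\cdot g$ by $O(\varepsilon\|\zeta\|_{L^2}^2)$. It is a function of the time that an absolute vortex line takes to cross the container.

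The reciprocal of this time is a potential vorticity in the sense of Ertel [8], and the use of frozen-in vorticity for rotating fluids is classical [16]. The closest precedents for our argument are the non-acceleration theorems for waves on symmetric flows [1, 6], the Casimir construction of finite-amplitude wave activities [17], and the computation of second-order mean flows from isovortical displacements [9]. Other invariants of vortex lines were used to constrain three-dimensional Euler flows in [14]. What is new here is the identification of the geostrophic components with linearizations of such invariants, without any symmetry, and with an error controlled by the enstrophy alone.

## 2. Statement of the main theorems

A *classical solution* is a solution of (1.1) with $u\in C^2(\overline{\mathcal D}\times[0,T])$ and $p\in C^1(\overline{\mathcal D}\times[0,T])$. When $\mathcal D$ is periodic in some directions, so are $u$ and $p$. No constant below depends on $T$ or $\varepsilon$.

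We first consider containers with smooth boundary of the form

$$
\mathcal D=\{(y,z):\ y\in D,\ Z^2<\kappa(y)\},\qquad Z=z-m(y), \tag{2.1}
$$

where $m$ and $\kappa$ are smooth on $\overline D$ and $\kappa>0$ in $D$. Either $D$ is a flat two-torus, or $D\subset\mathbb R^2$ is a bounded domain and $\kappa=0$ on $\partial D$. The depth of the container is $2\sqrt\kappa$, and we set $K=\max\kappa$. This class includes periodic layers with arbitrary smooth topography and all smooth convex bodies with positive Gauss curvature. The fields

$$
g=G(\kappa)\,\nabla\kappa\times\nabla Z,\qquad G\in C^1([0,K]), \tag{2.2}
$$

are the geostrophic flows along contours of constant depth [11].

**Theorem 2.1.** *Let $\mathcal D$ have the form (2.1). There is a constant $C=C(\mathcal D)$ such that, for every $\varepsilon>0$, every classical solution, every $g$ of the form (2.2), and every $t\in[0,T]$,*

$$
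\left|\int_{\mathcal D}\big(u(t)-u_0\big)\cdot g\,dx\right|\le C\varepsilon\|G\|_{C^1}\left(\|\zeta(t)\|_{L^2}^2+\|\zeta_0\|_{L^2}^2\right).
$$

In a convex body with positive curvature, the fields (2.2) are dense among all geostrophic flows (see Appendix A). This gives the following consequence.

**Corollary 2.2.** *Let $\mathcal D$ be a smooth convex body with positive Gauss curvature. Let $u^\varepsilon$ be classical solutions on $[0,t_\varepsilon]$ with the same initial data $u_0$, where the times $t_\varepsilon$ are arbitrary. Suppose that $\varepsilon\|\zeta^\varepsilon(t_\varepsilon)\|_{L^2}^2\to0$ as $\varepsilon\to0$. Then $\Pi u^\varepsilon(t_\varepsilon)\rightharpoonup\Pi u_0$ in $L^2$, and the convergence is strong if $\|\zeta^\varepsilon(t_\varepsilon)\|_{L^2}$ is bounded. If $u_0$ is geostrophic, then $u^\varepsilon(t_\varepsilon)\to u_0$ strongly in $L^2$.*

Next let $\mathcal D$ be any smooth bounded domain, such as a spherical shell. A *geostrophic band* is a subset

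$$
\mathcal B=\{(y,z):\ y\in\mathcal A,\ b_-(y)<z<b_+(y)\}\subset\mathcal D
$$

with the following properties. The functions $b_\pm$ are smooth on $\overline{\mathcal A}$ and their graphs lie in $\partial\mathcal D$. The set $\overline{\mathcal A}$ is an annulus foliated by closed regular level curves $\{h=c\}$, $0<h_1\le c\le h_2$, of the depth $h=b_+-b_-$. Finally, the vertical surfaces in $\mathcal B$ over these curves separate $\mathcal D$, which is automatic if $\mathcal D$ is simply connected.

Put $\sigma=(z-b_-)/h$. If $F'\in C_c^\infty(h_1,h_2)$, then

$$
g=\nabla F(h)\times\nabla\sigma, \tag{2.3}
$$

extended by zero outside $\mathcal B$, is geostrophic.

**Theorem 2.3.** *Let $\mathcal B$ be a geostrophic band and let $g$ be given by (2.3). There are constants $\delta,C>0$, depending only on $\mathcal B$ and $F$, such that every classical solution with $\varepsilon|\zeta|\le\delta$ on $\mathcal B\times[0,T]$ satisfies*

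$$
\left|\int_{\mathcal D}\big(u(t)-u_0\big)\cdot g\,dx\right|\le C\varepsilon\left(\|\zeta(t)\|_{L^2(\mathcal B)}^2+\|\zeta_0\|_{L^2(\mathcal B)}^2\right),\qquad 0\le t\le T.
$$

When the depth is constant, the geostrophic flow has dynamics of its own. Let $\mathcal D=D\times(0,1)$, where $D$ is either a smooth, bounded, simply connected domain or a flat torus. In the latter case we assume that $u_0$ has zero mean, which is preserved in time. A bar denotes the average over $0<z<1$. Then $\Pi u=(\bar u_h,0)$ and $\bar u_h=\nabla^\perp\Delta^{-1}\bar\zeta_3$, where $\Delta^{-1}$ carries Dirichlet or zero-mean conditions.

**Theorem 2.4.** *Let $u$ be a classical solution in $D\times(0,1)$ with $\varepsilon\|\zeta_0\|_{L^\infty}\le1/2$, and let $\theta$ be the passive scalar defined by*

$$
\theta_t+u\cdot\nabla\theta=0,\qquad \theta(y,z,0)=\bar\zeta_3(y,0).
$$

*Then, with $C=C(D)$,*

$$
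\left\|\bar u_h(t)-\nabla^\perp\Delta^{-1}\bar\theta(t)\right\|_{L^2(D)}\le C\varepsilon\left(\|\zeta(t)\|_{L^4}^2+\|\zeta_0\|_{C^1}^2\right),\qquad 0\le t\le T.
$$

*In particular, if $\Pi u_0=0$, then the right-hand side bounds $\|\Pi u(t)\|_{L^2}$.*

Thus, up to the stated error, the waves can stir the initial geostrophic vorticity but cannot create any. The factor $\varepsilon$ is optimal (see Remark 5.1).

In the periodic box $\mathbb T^3=D\times\mathbb R/\mathbb Z$, with $D$ a flat torus, vortex lines have no endpoints. Here $\Pi u=\bar u$ for fields of zero mean.

**Theorem 2.5.** *Let $\mathcal D=\mathbb T^3$.*

*(i) For every smooth divergence-free $v$ with $\bar v=0$, there are initial data $u_0=v+O(\varepsilon)$, the error being measured in any $C^n$ as $\varepsilon\to0$, whose solutions satisfy*

$$
\|\bar u(t)\|_{L^2}\le\tfrac12\varepsilon\|\zeta(t)\|_{L^4}^2
$$

*for as long as they are classical.*

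*(ii) Let $n\ge3$, and let $u$ be any classical solution with $\bar u_0=0$ and $\|u(t)\|_{C^n}\le M$ on $[0,T]$. Then, with $C=C(D,n,M)$,*

$$
\|\bar w(t)\|_{L^\infty}\le C\varepsilon,\qquad \|\bar u_h(t)\|_{L^\infty}\le C\left(\varepsilon+\varepsilon^{2-\frac1{n-1}}\,t\right),\qquad 0\le t\le T.
$$

Part (ii) extends well beyond the quartet time $\varepsilon^{-1}$, but we do not know whether its second estimate can be made uniform in time. None of these theorems asserts that solutions remain smooth or that their vorticity remains bounded.

The last theorem concerns the interaction coefficients themselves. Scale so that $\varepsilon=1$. Let $a_je^{i(k_j\cdot x-\omega_jt)}$, $1\le j\le n$, be plane-wave solutions of the linearized equations, not necessarily distinct, with $k_j\in\mathbb R^3$ and $k_j\cdot e\ne0$. For nonempty $I\subset[n]=\{1,\dots,n\}$, let $k_I=\sum_{j\in I}k_j$ and $\omega_I=\sum_{j\in I}\omega_j$.

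We say that the waves are in *irreducible resonance with a geostrophic mode* if

$$
k_{[n]}\ne0,\quad k_{[n]}\cdot e=0,\quad \omega_{[n]}=0,\qquad\text{and}\qquad \omega_I^2|k_I|^2\ne(k_I\cdot e)^2\ \text{ for }2\le|I|<n. \tag{2.4}
$$

The last condition says that no smaller group of the waves is resonant. It ensures that the amplitudes $a_I\perp k_I$ of the forced harmonics are uniquely determined, for $2\le|I|<n$, by

$$
-i\omega_Ia_I+P_I(e\times a_I)=N_I,\qquad N_I=-iP_I\sum_{\emptyset\ne J\subsetneq I}(a_J\cdot k_{I\setminus J})\,a_{I\setminus J}. \tag{2.5}
$$

Here $P_I$ is the orthogonal projection onto $k_I^\perp$. The vector $N_{[n]}$, defined by the same formula, is the secular forcing of the geostrophic mode.

**Theorem 2.6.** *If $n\ge2$ and (2.4) holds, then $N_{[n]}=0$.*

The case $n=2$ is Greenspan's theorem for plane waves, and $n=3$ is the case of resonant quartets.

Section 3 collects the properties of vortex lines that we need. Section 4 proves Theorem 2.1, Corollary 2.2 and Theorem 2.3. Sections 5, 6 and 7 prove Theorems 2.4, 2.5 and 2.6, respectively. The appendix describes the geostrophic flows in a convex container.

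## 3. The transit time of a vortex line

Let $B=e+\varepsilon\zeta$ be the normalized absolute vorticity. Equation (1.1) can be written as

$$
\varepsilon u_t=u\times B-\varepsilon\nabla\left(p+\tfrac12|u|^2\right),\qquad\text{so that}\qquad B_t=\nabla\times(u\times B). \tag{3.1}
$$

Let $X_t$ be the flow map of $u$. It is a volume-preserving diffeomorphism of $\overline{\mathcal D}$ that maps each smooth face of the boundary onto itself. Cauchy's formula reads $B(X_t(a),t)=DX_t(a)B(a,0)$. Hence, if $\Phi^t_s$ denotes the local flow of $B(\cdot,t)$ in the open set $\mathcal D$, then

$$
\Phi^t_s\circ X_t=X_t\circ\Phi^0_s. \tag{3.2}
$$

We omit the superscript when $t$ is fixed.

Let $\Lambda(x)$ be the maximal interval on which $s\mapsto\Phi_s(x)$ is defined. We call its length $\ell(x,t)\in(0,\infty]$ the *transit time*. It is lower semicontinuous in $x$ and constant along vortex lines. By (3.2),

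$$
\ell(X_t(a),t)=\ell(a,0). \tag{3.3}
$$

If $\ell<\infty$, then the vortex line has two endpoints on $\partial\mathcal D$, since $B$ is bounded. In that case we define the line average

$$
\langle f\rangle(x)=\frac1{\ell(x)}\int_{\Lambda(x)}f(\Phi_s(x))\,ds.
$$

**Lemma 3.1.** *Let $\mathcal D$ be any of the domains in Theorems 2.1, 2.3 and 2.4.*

*(i) If $\mathcal E\subset\{\ell<\infty\}$ is a measurable union of vortex lines and $f$ is bounded and measurable, then $\int_{\mathcal E}\langle f\rangle\,dx=\int_{\mathcal E}f\,dx$. Consequently, $\|\langle f\rangle\|_{L^q(\mathcal E)}\le\|f\|_{L^q(\mathcal E)}$ for $1\le q<\infty$.*

*(ii) The set $\mathcal E_\infty=\{\ell=\infty\}$ satisfies $|\mathcal E_\infty|\le\varepsilon^2\|\zeta\|_{L^2}^2$.*

*Proof.* The map $(x,s)\mapsto(\Phi_s(x),-s)$ is an involution of the open set $\{(x,s):s\in\Lambda(x)\}$. It preserves Lebesgue measure because $\nabla\cdot B=0$, and it preserves $\ell$ and $\mathcal E$. Changing variables by this map in $\iint 1_{\mathcal E}(x)\ell(x)^{-1}f(\Phi_s(x))\,ds\,dx$ proves the identity in (i). The $L^q$ bound follows from Jensen's inequality.

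For (ii), let $\mathcal E_+$ be the set where $\Lambda(x)\supset[0,\infty)$. For $s>0$, the set $\Phi_s(\mathcal E_+)\subset\mathcal E_+$ has the same finite measure as $\mathcal E_+$. Therefore $\int_{\mathcal E_+}z\circ\Phi_s\,dx=\int_{\mathcal E_+}z\,dx$, and differentiation at $s=0$ gives $\int_{\mathcal E_+}B_3\,dx=0$. The same argument with $s<0$ applies to $\mathcal E_\infty\setminus\mathcal E_+$. Hence

$$
|\mathcal E_\infty|=-\varepsilon\int_{\mathcal E_\infty}\zeta_3\,dx\le\varepsilon|\mathcal E_\infty|^{1/2}\|\zeta\|_{L^2}. \qquad\square
$$

## 4. Containers of variable depth

### 4.1. An inequality for plane curves

A bound on the enstrophy does not make every vortex line nearly vertical. We therefore need an estimate that holds for all curves with endpoints on the boundary. It involves only the values of $Z$ and $\kappa$ along the curve.

**Lemma 4.1.** *Let $U\in C^2([0,\infty))$ with $|U|,|U'|,|U''|\le M$. Let $Z,\kappa$ be Lipschitz functions on $[-L,L]$ with $Z^2\le\kappa\le K$, and with $Z^2=\kappa$ at $s=\pm L$. Set*

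$$
a=\dot Z-1,\qquad b=\dot\kappa,\qquad E=\int_{-L}^L(a^2+b^2)\,ds,
$$

$$
J=\int_{-L}^L\left[U(L^2)-U(\kappa)+U'(\kappa)(2\kappa a-Zb)\right]ds.
$$

*Then $|J|\le CME$, where $C$ depends only on $K$.*

*Proof.* If $E\ge L/2$, then the Cauchy–Schwarz inequality gives $|J|\le CM(L+\sqrt{LE})\le CME$.

Suppose that $E<L/2$, and use subscripts $\pm$ for values at $\pm L$. Both $\int|a|$ and $\int|b|$ are at most $\sqrt{2LE}<L$. Thus $Z_+-Z_-=2L+\int a>L$, and in particular $L\le2\sqrt K$. Define

$$
\eta(s)=Z(s)-s,\qquad \mu(s)=\kappa(s)-L^2,
$$

so that $\dot\eta=a$ and $\dot\mu=b$. The endpoint conditions give

$$
\eta_++\eta_-=Z_++Z_-=\frac{\kappa_+-\kappa_-}{Z_+-Z_-},\qquad \mu_\pm=\pm2L\eta_\pm+\eta_\pm^2. \tag{4.1}
$$

The first identity shows that $|\eta_++\eta_-|\le\sqrt{2E/L}$. The oscillations of $\eta$ and $\mu$ are at most $\sqrt{2LE}\le C\sqrt{E/L}$. It follows that $|\eta|\le C\sqrt{E/L}\le C$. The second identity in (4.1) then gives $|\mu|\le C\sqrt{E/L}$. Therefore

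$$
L(\eta_+^2+\eta_-^2)+\int_{-L}^L(\eta^2+\mu^2)\,ds\le CE. \tag{4.2}
$$

By Taylor's theorem, the integrand of $J$ differs from $U'(L^2)\left[-\mu+2L^2\dot\eta-s\dot\mu\right]$ by at most

$$
CM\left[\mu^2+(|\mu|+|\eta|)(|a|+|b|)\right].
$$

By (4.2), this error has integral at most $CME$. Finally, (4.1) gives

$$
\int_{-L}^L\left[-\mu+2L^2\dot\eta-s\dot\mu\right]ds=2L^2(\eta_+-\eta_-)-L(\mu_++\mu_-)=-L(\eta_+^2+\eta_-^2),
$$

which is also bounded by $CE$. $\square$

### 4.2. The conserved functional

*Proof of Theorem 2.1.* Define $U$ on $[0,K]$ by

$$
U(0)=0,\qquad U'(\kappa)=\int_0^1G(\lambda^2\kappa)\lambda^2\,d\lambda.
$$

Then

$$
2\kappa U''+3U'=\int_0^1\frac{d}{d\lambda}\left[\lambda^3G(\lambda^2\kappa)\right]d\lambda=G(\kappa).
$$

Extend $U$ to a compactly supported function on $[0,\infty)$ with $M:=\|U\|_{C^2}\le C\|G\|_{C^1}$, and set $U(\infty)=0$. By (3.3), the functional

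$$
\mathcal I(t)=\frac1\varepsilon\int_{\mathcal D}\left[U(\kappa)-U\!\left(\ell^2/4\right)\right]dx
$$

does not depend on $t$. It is therefore enough to prove that, at each time,

$$
\left|\int_{\mathcal D}u\cdot g\,dx-\mathcal I\right|\le CM\varepsilon\|\zeta\|_{L^2}^2. \tag{4.3}
$$

Let $A=U'(\kappa)(2\kappa\nabla Z-Z\nabla\kappa)$. Then

$$
\nabla\times A=(2\kappa U''+3U')\,\nabla\kappa\times\nabla Z=g.
$$

On $\partial\mathcal D$ we have $\kappa=Z^2$, so $A=-U'(\kappa)Z\,\nabla(\kappa-Z^2)$ is normal to the boundary. Integration by parts gives $\int u\cdot g=\int A\cdot\zeta$, and hence

$$
\varepsilon\left(\int_{\mathcal D}u\cdot g\,dx-\mathcal I\right)=\int_{\mathcal D}f\,dx,\qquad f=U(\ell^2/4)-U(\kappa)+\varepsilon A\cdot\zeta.
$$

Consider a vortex line with $\ell<\infty$, parametrized by $s\in[-L,L]$ with $L=\ell/2$. The restrictions of $Z$ and $\kappa$ to this line satisfy the hypotheses of Lemma 4.1, with

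$$
a=\varepsilon\zeta\cdot\nabla Z,\qquad b=\varepsilon\zeta\cdot\nabla\kappa,\qquad J=\ell\langle f\rangle.
$$

Thus $|\langle f\rangle|\le CM\varepsilon^2\langle|\zeta|^2\rangle$, and Lemma 3.1(i) yields

$$
\left|\int_{\{\ell<\infty\}}f\,dx\right|\le CM\varepsilon^2\|\zeta\|_{L^2}^2.
$$

On the remaining set, Lemma 3.1(ii) gives

$$
\int_{\mathcal E_\infty}|f|\,dx\le CM\left(|\mathcal E_\infty|+\varepsilon|\mathcal E_\infty|^{1/2}\|\zeta\|_{L^2}\right)\le CM\varepsilon^2\|\zeta\|_{L^2}^2.
$$

This proves (4.3). $\square$

*Proof of Corollary 2.2.* Conservation of energy gives $\|u^\varepsilon(t_\varepsilon)\|_{L^2}=\|u_0\|_{L^2}$. The weak convergence therefore follows from Theorem 2.1 and Lemma A.1. If the enstrophy is bounded, the div–curl estimate bounds $u^\varepsilon(t_\varepsilon)$ in $H^1$. The family $\Pi u^\varepsilon(t_\varepsilon)$ is then precompact in $L^2$, so it converges strongly. If $u_0=\Pi u_0$, then

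$$
\|u^\varepsilon(t_\varepsilon)-u_0\|_{L^2}^2=2\int_{\mathcal D}\big(u_0-\Pi u^\varepsilon(t_\varepsilon)\big)\cdot u_0\,dx\to0. \qquad\square
$$

### 4.3. General containers

*Proof of Theorem 2.3.* Choose $h_1<h_1'<h_2'<h_2$ with $\operatorname{supp}F'\subset(h_1',h_2')$, and let $\mathcal B'=\mathcal B\cap\{h_1'<h<h_2'\}$. Set

$$
r=\frac1h,\qquad q=B\cdot\nabla\sigma=r+\varepsilon\zeta\cdot\nabla\sigma.
$$

If $\delta$ is small, then along a vortex line in $\mathcal B$ we have $\dot\sigma=q\ge1/(2h_2)$ and $|\dot h|\le C\delta$. After decreasing $\delta$, every vortex line that meets $\overline{\mathcal B'}$ stays in $\mathcal B$ and runs transversally from $\sigma=0$ to $\sigma=1$.

By the implicit function theorem, $Q=1/\ell=\langle q\rangle$ is $C^1$ on $\overline{\mathcal B'}\times[0,T]$. It satisfies

$$
Q_t+u\cdot\nabla Q=0,\qquad B\cdot\nabla Q=0, \tag{4.4}
$$

where the first equation follows from (3.3). Since $Q-r=\langle q-r\rangle+\langle r\rangle-r$, we also have

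$$
|q-r|\le C\varepsilon|\zeta|,\qquad |Q-r|\le C\varepsilon\langle|\zeta|\rangle\le C\delta. \tag{4.5}
$$

Choose $W$ on $(0,\infty)$ with $W'(\rho)=F(1/\rho)$, so that $g=\nabla W'(r)\times\nabla\sigma$. Define

$$
R=\big[W(Q)+W'(Q)(q-Q)\big]-\big[W(r)+W'(r)(q-r)\big],
$$

$$
\mathcal I=\int_{\mathcal D}u\cdot g\,dx+\frac1\varepsilon\int_{\mathcal B'}R\,dx.
$$

Both brackets in $R$ are first-order Taylor approximations of $W(q)$, so $|R|\le C(|q-Q|^2+|q-r|^2)$. We use (4.5) and apply Lemma 3.1(i) to the union of the vortex lines that meet $\mathcal B'$. This gives

$$
\int_{\mathcal B'}|R|\,dx\le C\varepsilon^2\|\zeta\|_{L^2(\mathcal B)}^2.
$$

It remains to show that $\mathcal I$ is constant. Put $\phi=W'(Q)-W'(r)$. By (4.4),

$$
R_t=-(q-Q)\,u\cdot\nabla W'(Q)+\phi\,q_t.
$$

The function $W$ is affine near $1/h_1'$ and near $1/h_2'$. For small $\delta$, (4.5) therefore implies that $\phi=0$ near each of the two vertical sides of $\mathcal B'$, and that $QW'(Q)-W(Q)$ is constant there.

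By (3.1), $q_t=\nabla\cdot[(u\times B)\times\nabla\sigma]$, and the field in brackets is tangent to the top and bottom of $\mathcal B'$. Hence

$$
\int_{\mathcal B'}\phi\,q_t\,dx=\int_{\mathcal B'}(u\times B)\cdot(\nabla\phi\times\nabla\sigma)\,dx.
$$

Equation (3.1) also gives

$$
\varepsilon\int_{\mathcal D}u_t\cdot g\,dx=\int_{\mathcal B'}(u\times B)\cdot(\nabla W'(r)\times\nabla\sigma)\,dx.
$$

Because $B\cdot\nabla Q=0$, the sum of the last two integrands is

$$
(u\times B)\cdot(\nabla W'(Q)\times\nabla\sigma)=q\,u\cdot\nabla W'(Q).
$$

Consequently,

$$
\varepsilon\frac{d\mathcal I}{dt}=\int_{\mathcal B'}Q\,u\cdot\nabla W'(Q)\,dx=\int_{\mathcal B'}u\cdot\nabla\big[QW'(Q)-W(Q)\big]\,dx.
$$

This is a linear combination of the net fluxes of $u$ through the two vertical sides of $\mathcal B'$. Both fluxes vanish, since each side separates $\mathcal D$. $\square$

## 5. Containers of constant depth

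*Proof of Theorem 2.4.* Initially $B_3\ge1/2$, so $\ell\le2$. By (3.3), $\ell\le2$ at all times.

Let $\mathcal S_t$ be the union of the vortex lines at time $t$ that have an endpoint on the side wall $\partial D\times[0,1]$. This set is empty if $D$ is a torus. Let $\mathcal E_t=\mathcal D\setminus\mathcal S_t$. The lines in $\mathcal E_0$ run from $z=0$ to $z=1$. Since $X_t$ preserves each face, $\mathcal E_t=X_t(\mathcal E_0)$, and the lines in $\mathcal E_t$ also run from $z=0$ to $z=1$. Integrating $B_3$ along them, we obtain

$$
1=\ell\left(1+\varepsilon\langle\zeta_3\rangle\right)\qquad\text{on }\mathcal E_t.
$$

Thus $\langle\zeta_3\rangle$ is constant along particle paths in $\mathcal E_t$.

At $t=0$, let $\gamma:[0,\ell]\to\overline{\mathcal D}$ be the vortex line through $(y,z)\in\mathcal E_0$. For $0\le\lambda\le1$, the point $\gamma(\lambda\ell)$ is joined to $(y,\lambda)$ by a path in $\overline{\mathcal D}$ of length at most $C\varepsilon\|\zeta_0\|_{L^\infty}$. Averaging in $\lambda$ gives

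$$
|\langle\zeta_3\rangle-\theta|\le C\varepsilon\|\zeta_0\|_{C^1}^2\qquad\text{on }\mathcal E_t \tag{5.1}
$$

for $t=0$. Both functions on the left are transported by $u$, so (5.1) holds for all $t$.

Fix $t$, and let $\psi=\psi(y)$ be smooth, with compact support in $D$ if $D$ is a planar domain and with zero mean if $D$ is a torus. Define $\psi^*=\langle\psi\rangle$ on $\mathcal E_t$ and $\psi^*=0$ on $\mathcal S_t$. In either case $\psi^*$ is a value taken by $\psi$ on the closure of the vortex line. Since $B\cdot\nabla\psi=\varepsilon\zeta\cdot\nabla\psi$ and $\ell\le2$, we have $|\psi-\psi^*|\le2\varepsilon\langle|\zeta||\nabla\psi|\rangle$. Lemma 3.1(i) and Hölder's inequality give

$$
\|\psi-\psi^*\|_{L^{4/3}}\le2\varepsilon\|\zeta\|_{L^4}\|\nabla\psi\|_{L^2}. \tag{5.2}
$$

Because $\psi^*$ is constant along vortex lines, Lemma 3.1(i) also gives

$$
\int_D\psi\,(\bar\zeta_3-\bar\theta)\,dy=\int_{\mathcal D}(\psi-\psi^*)(\zeta_3-\theta)\,dx+\int_{\mathcal E_t}\psi^*\big(\langle\zeta_3\rangle-\theta\big)\,dx.
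$$

We estimate the first term using (5.2) and $\|\theta\|_{L^4}\le\|\zeta_0\|_{L^4}$. We estimate the second using (5.1) and $\|\psi^*\|_{L^1}\le\|\psi\|_{L^1}\le C\|\nabla\psi\|_{L^2}$. The result is

$$
\left|\int_D\psi\,(\bar\zeta_3-\bar\theta)\,dy\right|\le C\varepsilon\left(\|\zeta(t)\|_{L^4}^2+\|\zeta_0\|_{C^1}^2\right)\|\nabla\psi\|_{L^2}.
$$

The theorem follows by duality. $\square$

**Remark 5.1.** The factor $\varepsilon$ cannot be improved. Let $D$ be a torus and $u_0=\cos(\pi z)\,(v(y),0)$, where $v$ is smooth and divergence-free but is not a steady planar Euler flow. Reflection in $z=0$ gives a periodic problem, for which the Coriolis term drops out of the Sobolev energy estimates. Hence $u=O(1)$ and $u_t=O(\varepsilon^{-1})$ in $H^3$ on a fixed time interval.

Let $P$ be the planar Leray projection. Then $\partial_t\bar u_h=-P\,\overline{u\cdot\nabla u_h}$, which equals $-\frac12P(v\cdot\nabla v)\ne0$ at $t=0$, while $\partial_t^2\bar u_h=O(\varepsilon^{-1})$. Since $\bar u_h(0)=0$, there are constants $c,c'>0$ with $\|\bar u_h(c'\varepsilon)\|_{L^2}\ge c\varepsilon$ for all small $\varepsilon$.

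## 6. The periodic box

We lift all flows to $\mathbb R^3$, where they commute with translations by the periods. Identity (3.2) continues to hold.

### 6.1. Data with closed vortex lines

*Proof of Theorem 2.5(i).* Since $\bar v=0$, there is a periodic divergence-free field $\xi$ with $\partial_z\xi=\nabla\times v$. Let $Y$ be its time-$\varepsilon$ flow map, and define $B_0$ by $B_0\circ Y=\partial_zY$. Then $B_0$ is divergence-free, has mean $e$, and equals $e+\varepsilon\nabla\times v+O(\varepsilon^2)$ in every $C^n$. Hence $B_0=e+\varepsilon\nabla\times u_0$ for a divergence-free field $u_0=v+O(\varepsilon)$ of zero mean.

The flow of $B_0$ is $\Phi^0_s(x)=Y(Y^{-1}(x)+se)$, so $\Phi^0_1(x)=x+e$. By (3.2), $\Phi_1^t(x)=x+e$ for all $t$. Equivalently,

$$
\int_0^1\zeta\circ\Phi_s\,ds=0.
$$

Let $\psi(y)$ be a divergence-free vector field with $\nabla\times\psi=\bar u$, so that $\|\nabla\psi\|_{L^2}=\|\bar u\|_{L^2}$. Since $\Phi_s$ preserves volume,

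$$
\|\bar u\|_{L^2}^2=\int\psi\cdot\zeta\,dx=\int_0^1\!\!\int(\psi\circ\Phi_s-\psi)\cdot(\zeta\circ\Phi_s)\,dx\,ds.
$$

The estimate now follows from Hölder's inequality and

$$
\|\psi\circ\Phi_s-\psi\|_{L^{4/3}}\le s\varepsilon\|\zeta\|_{L^4}\|\nabla\psi\|_{L^2}. \qquad\square
$$

### 6.2. The vertical velocity

We turn to Theorem 2.5(ii). Constants may now depend on $D$, $n$ and $M$. We may assume that $\varepsilon$ is small, since the estimates are trivial otherwise.

Because $B_3\ge1/2$, there are a unique time $\tau(x,t)$ and a unique horizontal vector $d(x,t)$ such that

$$
\Phi_\tau(x)=x+e+d.
$$

For $|s|\le2$, the periodic functions $\Phi_s(x)-x-se$, $\tau-1$ and $d$ are $O(\varepsilon)$ in $C^{n-1}$. Integrating $B$ along the vortex line gives

$$
\tau=1-\varepsilon\bar\zeta_3+O(\varepsilon^2),\qquad d=\varepsilon\bar\zeta_h+O(\varepsilon^2). \tag{6.1}
$$

We use the classical relation between fixed points of an area-preserving map near the identity and critical points of its generating function [2, Appendix 9]. Let $c_x$ be the loop in $\mathbb R^2\times\mathbb R/\mathbb Z$ that follows the vortex line from $x$ to $x+e+d$ and returns along the straight horizontal segment. Define its absolute circulation by

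$$
\Gamma(x,t)=\oint_{c_x}\left(u(x',t)+\frac1{2\varepsilon}\,e\times x'\right)\cdot dx'.
$$

The second term is $\varepsilon^{-1}$ times the signed area of the horizontal projection of $c_x$. This area is periodic in $x$ and is $O(\varepsilon^2)$ in $C^{n-1}$. Therefore $\Gamma$ is periodic and

$$
\|\Gamma\|_{C^{n-1}}\le C,\qquad \|\Gamma-\bar w\|_{L^\infty}\le C\varepsilon. \tag{6.2}
$$

The field being integrated has curl $B/\varepsilon$. In the first variation of the circulation, the part of $c_x$ tangent to $B$ contributes nothing. Thus, for $v\in\mathbb R^3$,

$$
\varepsilon\,v\cdot\nabla\Gamma=-\int_0^1B(x+\lambda d)\cdot\big[(v+\lambda\,v\cdot\nabla d)\times d\big]\,d\lambda,
$$

and so

$$
\varepsilon\nabla\Gamma=e\times d+O(\varepsilon|d|). \tag{6.3}
$$

At a maximum or minimum point $x$ of $\Gamma(\cdot,t)$, (6.3) forces $d=0$. The loop $c_x$ is then a closed vortex line. By (3.2), it is the image under $X_t$ of the closed vortex line $c_a$ at time $0$, where $a=X_t^{-1}(x)$. Kelvin's circulation theorem gives $\Gamma(x,t)=\Gamma(a,0)$. Since $\bar w(0)=0$, we conclude that

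$$
\|\Gamma(t)\|_{L^\infty}\le\|\Gamma(0)\|_{L^\infty}\le C\varepsilon.
$$

By (6.2), this proves the estimate for $\bar w$. Interpolating between this bound and the $C^{n-1}$ bound in (6.2), and using (6.3), we also obtain

$$
\|d(t)\|_{L^\infty}\le C\varepsilon\|\nabla\Gamma(t)\|_{L^\infty}\le C\varepsilon^{2-\frac1{n-1}}. \tag{6.4}
$$

### 6.3. The horizontal velocity

Let $D_t=\partial_t+u\cdot\nabla$. By (3.2), if $x(t)$ is a particle path, then so is $\Phi^t_s(x(t))$ for each fixed $s$. Differentiating $e\cdot(\Phi_\tau(x)-x)=1$ along a particle path gives

$$
w(x+d)-w(x)+B_3(x+d)\,D_t\tau=0.
$$

Since $d=O(\varepsilon)$, it follows that

$$
D_t\tau=-d\cdot\nabla w+O(\varepsilon|d|). \tag{6.5}
$$

To remove the leading term, we replace $\tau$ by

$$
\tilde\tau=\int_0^1\tau\circ\Phi_s\,ds,\qquad\text{for which}\qquad D_t\tilde\tau=\int_0^1(D_t\tau)\circ\Phi_s\,ds.
$$

Parametrize a vortex line by height as $y=y(z)$. Then $y'=B_h/B_3$, which is $1$-periodic in $z$ and has Lipschitz constant $O(\varepsilon)$. Along this line $d=y(z+1)-y(z)$, so $|d'|\le C\varepsilon|d|$. For $0\le s\le1$ we therefore have

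$$
d(\Phi_s(x))=d(x)+O(\varepsilon\|d\|_{L^\infty}),\qquad \Phi_s(x)=x+se+O(\varepsilon).
$$

Using these expansions in (6.5) gives

$$
D_t\tilde\tau=-d\cdot\nabla\bar w+O(\varepsilon\|d\|_{L^\infty}).
$$

By (6.1), $\nabla\bar w=e\times\bar\zeta_h=\varepsilon^{-1}e\times d+O(\varepsilon)$. Hence $d\cdot\nabla\bar w=O(\varepsilon|d|)$, and

$$
|D_t\tilde\tau|\le C\varepsilon\|d\|_{L^\infty}.
$$

Also by (6.1), $\tilde\tau=1-\varepsilon\bar\zeta_3+O(\varepsilon^2)$. We integrate along particle paths and use $\bar\zeta_3(0)=0$ and (6.4) to get

$$
\|\bar\zeta_3(t)\|_{L^\infty}\le C\left(\varepsilon+\varepsilon^{2-\frac1{n-1}}\,t\right).
$$

The field $\bar u_h$ is divergence-free with zero mean, so $\|\bar u_h\|_{L^\infty}\le C\|\bar\zeta_3\|_{L^\infty}$. This completes the proof of Theorem 2.5. $\square$

## 7. Vanishing of the resonant coefficients

*Proof of Theorem 2.6.* Let $\nu_1,\dots,\nu_n$ be commuting variables with $\nu_j^2=0$. For nonempty $I\subset[n]$, put

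$$
\chi_I=e^{i(k_I\cdot x-\omega_It)}\prod_{j\in I}\nu_j,
$$

and call $|I|$ the degree of $\chi_I$. Then $\chi_I\chi_J$ equals $\chi_{I\cup J}$ if $I$ and $J$ are disjoint, and is zero otherwise.

By (2.5), the divergence-free field $u=\sum_{\emptyset\ne I\subsetneq[n]}a_I\chi_I$ satisfies

$$
u_t+u\cdot\nabla u+e\times u+\nabla p=-N_{[n]}\chi_{[n]}
$$

for a suitable $p$. Taking the curl, we find that the operators

$$
\mathsf D=\partial_t+u\cdot\nabla,\qquad \mathsf B=\partial_z+\zeta\cdot\nabla
$$

satisfy

$$
[\mathsf D,\mathsf B]=\chi_{[n]}\,c\cdot\nabla,\qquad c=-ik_{[n]}\times N_{[n]}. \tag{7.1}
$$

We show by induction on $j=1,\dots,n$ that (7.1) holds, with the same $c$, for a pair of operators of the form

$$
\mathsf D=\partial_t+\sum_{|I|\ge j}\chi_I\,\alpha_I\cdot\nabla,\qquad \mathsf B=\partial_z+\sum_{|I|\ge j}\chi_I\,\beta_I\cdot\nabla,\qquad \alpha_I,\beta_I\in\mathbb C^3. \tag{7.2}
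$$

The original operators give the case $j=1$. Suppose that the claim holds for some $j<n$. The terms of degree $j$ in (7.1) give

$$
\omega_I\beta_I+(k_I\cdot e)\,\alpha_I=0\qquad\text{for }|I|=j.
$$

The numbers $\omega_I$ and $k_I\cdot e$ are not both zero. For $j=1$ this is an assumption on the waves, and for $j\ge2$ it follows from (2.4). Hence there are vectors $\xi_I$ such that

$$
\alpha_I=-i\omega_I\xi_I,\qquad \beta_I=i(k_I\cdot e)\,\xi_I.
$$

Let $\Xi=\sum_{|I|=j}\chi_I\,\xi_I\cdot\nabla$. This operator is nilpotent, and

$$
[\Xi,\partial_t]=-\sum_{|I|=j}\chi_I\,\alpha_I\cdot\nabla,\qquad [\Xi,\partial_z]=-\sum_{|I|=j}\chi_I\,\beta_I\cdot\nabla.
$$

All other commutators in the finite expansions of $e^\Xi\mathsf De^{-\Xi}$ and $e^\Xi\mathsf Be^{-\Xi}$ are vector fields of degree greater than $j$. The conjugated operators therefore have the form (7.2) with $j+1$ in place of $j$. The right-hand side of (7.1) commutes with $\Xi$, so it is unchanged. This completes the induction.

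For $j=n$, the two operators in (7.2) commute, because $\chi_{[n]}$ is independent of $t$ and $z$ and $\chi_{[n]}^2=0$. Hence $k_{[n]}\times N_{[n]}=0$. We also have $k_{[n]}\cdot N_{[n]}=0$, and $k_{[n]}$ is real and nonzero. Therefore $N_{[n]}=0$. $\square$

## Appendix A. Geostrophic flows in a convex container

The following description is classical [11]. We include a proof in the $L^2$ setting.

**Lemma A.1.** *A smooth convex body with positive Gauss curvature has the form (2.1), and the fields (2.2) are dense in the space of its square-integrable geostrophic flows.*

*Proof.* Write $\mathcal D=\{y\in D,\ b_-(y)<z<b_+(y)\}$, and put $h=b_+-b_-$, $m=(b_++b_-)/2$ and $\kappa=h^2/4$. These functions are smooth in $D$.

At a boundary point with horizontal normal, a defining function $\varphi$ of $\mathcal D$ satisfies $\varphi_z=0$ and $\varphi_{zz}\ne0$. By the Malgrange preparation theorem [13, Section 7.5], $\varphi$ is locally a nonvanishing multiple of a monic quadratic polynomial in $z$ whose coefficients are smooth in $y$. The roots of this polynomial are $b_\pm$, so $m$ and $\kappa$ are smooth up to $\partial D$, where $\kappa=0$. Moreover, $h$ has negative definite Hessian. Thus $\kappa$ has one critical point in $D$, and its other level sets are closed convex curves.

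Let $g\in L^2$ be geostrophic, with $e\times g=\nabla\psi$. Then $\psi=\psi(y)\in H^1_{\mathrm{loc}}(D)$ and $g_h=\nabla\psi\times e$. Since $\nabla\cdot g=0$, the component $g_3$ is also independent of $z$.

The divergence and boundary conditions say that $\int_{\mathcal D}g\cdot\nabla\phi\,dx=0$ for all smooth $\phi$. Taking $\phi=\chi(y)$ and $\phi=\chi(y)Z$ with $\chi\in C_c^\infty(D)$ gives $g\cdot\nabla\kappa=0$ and $g\cdot\nabla Z=0$, respectively. The first relation shows that $\psi$ is a function of $\kappa$. The second then shows that $g=G(\kappa)\nabla\kappa\times\nabla Z$ with $G=d\psi/d\kappa$.

The $L^2$ norm of this field is the $L^2$ norm of $G$ with respect to a fixed finite Borel measure on $[0,K]$. Since $C^1([0,K])$ is dense in that space, the result follows. $\square$
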